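\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\htop}{h_{\rm top}}

\begin{document}

\title[Recurrence spectrum and sublinear gluing errors]
{The recurrence spectrum for subshifts\\ with sublinear gluing errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the words in a subset $\mathcal G$ of the language of a subshift can be concatenated after each has undergone a sublinear number of edits. We prove that every recurrence set has Hausdorff dimension at least the entropy of $\mathcal G$, and full dimension if $\mathcal G$ has full entropy. This replaces (W')-specification by (W)-specification in a theorem of Takahasi and removes its entropy gap hypothesis. It also covers all subshifts with almost specification or weak specification, and some without periodic points. For the approximate product property, we show that the conclusion holds up to an arbitrarily small error in the recurrence rates, and that the exact conclusion is false.
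\end{abstract}

\maketitle

\section{Introduction}

One way to quantify recurrence in a symbolic dynamical system is to ask how long one waits until the first $n$ symbols of a sequence appear again. For a point $x$ of a subshift $\Sigma$, put
\[\tau_n(x)=\inf\{k\in\mathbb N\colon x_{k+1}\cdots x_{k+n}=x_1\cdots x_n\},\]
\[\underline r(x)=\liminf_{n\to\infty}\frac{\log\tau_n(x)}{n},\qquad \overline r(x)=\limsup_{n\to\infty}\frac{\log\tau_n(x)}{n}.\]
Completing work of Wyner and Ziv \cite{WZ}, Ornstein and Weiss \cite{OW} showed that every ergodic measure $\mu$ of the shift $\sigma$ satisfies
\begin{equation}\label{OW}\underline r=\overline r=h_\mu(\sigma)\quad\mu\text{-a.e.}\end{equation}
Other behaviors are recorded by the {\it recurrence sets}
\[R(a,b)=\{x\in\Sigma\colon\underline r(x)=a,\ \overline r(x)=b\},\qquad 0\le a\le b\le\infty,\]
whose Hausdorff dimensions form the {\it recurrence spectrum}.

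Feng and Wu \cite{FW} discovered that all recurrence sets of the full shift have full dimension. Counterparts were obtained by Saussol and Wu \cite{SW} and Olsen \cite{Ol} for conformal systems, by Lau and Shu \cite{LS} for positively expansive maps with specification, and by Ban and Li \cite{BL} for beta transformations. Kim and Li \cite{KL} treated other normalizations on the full shift. The closest result to ours is due to Takahasi \cite[theorem~1.1]{Ta}. It gives full dimension when the language has a decomposition in the sense of Climenhaga and Thompson \cite{CT}, whose prefixes and suffixes have less than full entropy and whose core has a property called (W')-specification. This property is stronger than the (W)-specification of \cite{CT}: a word that has been obtained by gluing must remain available, unaltered, for further gluing.

Here we show that exact reproduction of words is not needed at all (theorem~\ref{main}). We also locate a point in the hierarchy of specification properties where the conclusion breaks down (theorem~\ref{app}).

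\subsection{Recurrence spectrum under (E)-specification}
Let $\Sigma$ be a one-sided or two-sided subshift on $m$ symbols, with the metric $d(x,y)=\exp(-\min\{|i|\colon x_i\ne y_i\})$. Put $\kappa=1$ in the one-sided case and $\kappa=2$ in the two-sided case, so that $\dimH\Sigma=\kappa\htop(\Sigma)$. We write $\mathcal L(\Sigma)$ for the language, $|v|$ for the length of a word $v$, and $x_I$ for the word read in $x$ on an interval $I$ of integers. For $\mathcal G\subset\mathcal L(\Sigma)$, let $\mathcal G_n$ be the set of its words of length $n$, and let $h(\mathcal G)=\limsup_n n^{-1}\log\#\mathcal G_n$. The {\it edit distance} $\ed(u,v)$ is the least number of insertions, deletions and substitutions of single symbols that turn $u$ into $v$.

\begin{definition}
A set $\mathcal G\subset\mathcal L(\Sigma)$ has {\it (E)-specification} if there is $g\colon\mathbb N\to[0,\infty)$ with $g(n)/n\to0$ such that for any finitely many non-empty words $v^1,\ldots,v^r\in\mathcal G$, there are words $u^1,\ldots,u^r$ with
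\[u^1\cdots u^r\in\mathcal L(\Sigma)\quad\text{and}\quad\ed(u^i,v^i)\le g(|v^i|)\ \text{ for }i=1,\ldots,r.\]
\end{definition}

Each $u^i$ may depend on the whole sequence $v^1,\ldots,v^r$. We will prescribe the entire growth of $\log\tau_n$. For a non-decreasing function $\psi\colon[0,\infty)\to[0,\infty)$ and $\varepsilon\in(0,1)$, let $R_\psi^\varepsilon$ be the set of $x\in\Sigma$ such that
\[\psi((1-\varepsilon)n)\le\log\tau_n(x)\le\psi((1+\varepsilon)n)+\varepsilon n\quad\text{for all large }n,\]
and let $R_\psi=\bigcap_{\varepsilon}R_\psi^\varepsilon$.

\begin{thm}\label{main}
Let $\Sigma$ be a subshift, and let $\mathcal G\subset\mathcal L(\Sigma)$ have (E)-specification. For every non-decreasing $\psi$ and all $0\le a\le b\le\infty$,
\[\dimH R_\psi\ge\kappa h(\mathcal G)\quad\text{and}\quad\dimH R(a,b)\ge\kappa h(\mathcal G).\]
In particular, if $h(\mathcal G)=\htop(\Sigma)$ then $\dimH R(a,b)=\dimH\Sigma$.
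\end{thm}

The last assertion applies in the following three situations.

\subsubsection{(W)-specification}
A set $\mathcal G$ has (W)-specification if there is $t\ge0$ such that any $v^1,\ldots,v^r\in\mathcal G$ can be joined into a word $v^1w^1v^2\cdots w^{r-1}v^r\in\mathcal L(\Sigma)$ with $|w^i|\le t$. This gives (E)-specification with $g\equiv t$. Moreover, (W')-specification implies (W)-specification \cite[lemma~2.3]{Ta}. If $\mathcal L(\Sigma)=\mathcal C^{\rm p}\mathcal G\mathcal C^{\rm s}$, then $\htop(\Sigma)\le\max\{h(\mathcal G),h(\mathcal C^{\rm p}\cup\mathcal C^{\rm s})\}$, so the hypothesis $h(\mathcal C^{\rm p}\cup\mathcal C^{\rm s})<\htop(\Sigma)$ forces $h(\mathcal G)=\htop(\Sigma)$. Thus theorem~\ref{main} contains \cite[theorem~1.1]{Ta}, and requires neither the decomposition nor the entropy gap.

\subsubsection{Almost specification and weak specification}
Almost specification \cite{PS07,Th} is (E)-specification for $\mathcal G=\mathcal L(\Sigma)$ with substitutions as the only edits. Weak specification (see \cite{KLO}) joins words by connecting words whose lengths are sublinear in the length of a neighboring word. These can be counted as insertions in that neighbor. So all recurrence sets have full dimension under either property.

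\subsubsection{Subshifts without periodic points}
A subshift in theorem~\ref{main} need not contain any non-empty sofic shift. The following examples show this. They also show that no fixed sublinear function can replace the error term in the definition of $R_\psi$, even for $\psi\equiv0$.

\begin{prop}\label{toeplitz}
Let $\omega\colon\mathbb N\to(0,\infty)$ satisfy $\omega(n)/n\to0$. There is a subshift $\Sigma$ of positive entropy and without periodic points such that $\mathcal L(\Sigma)$ has (E)-specification and $\limsup_n\log\tau_n(x)/\omega(n)=\infty$ for every $x\in\Sigma$.
\end{prop}

Edit distance was combined with (W)-specification by Climenhaga, Thompson and Yamamoto \cite{CTY} to study large deviations, and by Zhao and Chen \cite{ZC} for a different recurrence problem. Another common weakening of almost and weak specification appears in \cite{HLT}.

The proofs in \cite{FW,Ta} create a return by writing a prefix a second time. Under (E)-specification we can request the same words twice, but they may be edited differently. We therefore do not fix the starting position in advance. We lay out a long random word in a cutting and stacking pattern, glue it once, and only then choose the starting position at random. A requested word of length $n$ has only $e^{o(n)}$ edited forms. If it is requested many more times than this, then most of its edited copies occur again. This counting is a finite form of the upper bound in \eqref{OW}.

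The main task is to arrange such repetitions at every scale and for all starting positions at once, while slightly longer words do not repeat. Since the words read from different starting positions overlap, these requirements interact, and we reconcile them by a cyclic coloring. Accidental returns are excluded with a marker word, a device taken from \cite{FW,Ta}.

\subsection{Recurrence spectrum under the approximate product property}
A subshift $\Sigma$ has the {\it approximate product property} of Pfister and Sullivan \cite{PS05} if the following holds for every $\delta>0$ and all large $n$. Given $v^1,v^2,\ldots\in\mathcal L_n(\Sigma)$, there are $x\in\Sigma$ and integers $0=t_1<t_2<\cdots$ such that $n\le t_{i+1}-t_i\le(1+\delta)n$, and $x_{[t_i+1,t_i+n]}$ differs from $v^i$ in at most $\delta n$ places. This follows from both almost and weak specification. It still provides gluing with sublinear errors, but only for words of a common length.

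\begin{thm}\label{app}
\begin{itemize}
\item[(a)] If $\Sigma$ has the approximate product property, then $\dimH R_\psi^\varepsilon=\dimH\Sigma$ for every non-decreasing $\psi$ and every $\varepsilon\in(0,1)$.
\item[(b)] There is a one-sided subshift of positive entropy with the approximate product property such that $\dimH R(0,b)\le b$ for all $b\ge0$.
\end{itemize}
\end{thm}

Hence the approximate product property cannot replace (E)-specification in theorem~\ref{main}. We do not decide whether it suffices for the sets $R(a,b)$ with $a>0$.

Theorem~\ref{main} is proved in section~2 and theorem~\ref{app} in section~3. The appendix contains a computation and the proof of proposition~\ref{toeplitz}.

\section{Dimension of recurrence sets under (E)-specification}
After counting edits in section~\ref{edit-sec}, we select the words to be glued in section~\ref{seed-sec}. In section~\ref{scale-sec} we fix the scales and state the key proposition. Its proof occupies sections~\ref{frame-sec}--\ref{key-sec}, and theorem~\ref{main} is deduced in section~\ref{end-sec}.

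\subsection{Counting edits}\label{edit-sec}
The edit distance is a metric, is subadditive under concatenation, and dominates the difference of lengths. If $\ed(u,v)\le t$, then each subword (prefix, suffix) of $u$ is within distance $t$ of a subword (prefix, suffix) of $v$. We use these facts freely. For $\delta>0$ put
\[\beta(\delta)=\delta\log\bigl(e(2m+2)(1+1/\delta)\bigr).\]
This function is continuous and increasing, $\beta(\delta)\ge\delta$, and $\beta(\delta)\to0$ as $\delta\to0$.

\begin{lemma}\label{ball}
If $|v|\le n$, then at most $e^{\beta(\delta)n}$ words are within distance $\delta n$ of $v$.
\end{lemma}
\begin{proof}
We may assume $t=\lfloor\delta n\rfloor\ge1$. Each such word is produced by reading $v$ from the left and executing $n+t$ instructions, each of which copies, deletes, substitutes or inserts a symbol. Copying has no effect once $v$ is exhausted. At most $t$ instructions are not copies. There are at most $\binom{n+t}{t}(2m+2)^t\le e^{\beta(t/n)n}$ such lists.
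\end{proof}

\subsection{Seeds}\label{seed-sec}
Given a function $g$, call $u$ a {\it variant} of $v$ if $\ed(u,v)\le g(|v|)$.

\begin{definition}
Let $h>0$. An {\it $h$-seed} consists of a function $g$, a word $v^*$ of length $k_*\ge1$, a non-empty set $K\subset\mathbb N$ and sets $\mathcal Q_k\subset\mathcal L_k(\Sigma)$, $k\in K$, such that:
\begin{itemize}
\item[(S1)] $g(k)\le k/2$ for $k\in K\cup\{k_*\}$, and $\#\mathcal Q_k\ge e^{hk/2}$ for $k\in K$;
\item[(S2)] the terms of any finite sequence in $\{v^*\}\cup\bigcup_k\mathcal Q_k$ have variants whose concatenation lies in $\mathcal L(\Sigma)$;
\item[(S3)] no variant of a word in $\bigcup_k\mathcal Q_k$ is a subword of a concatenation of variants of $v^*$.
\end{itemize}
\end{definition}

By (S1), passing to a variant changes the length by a factor of at most $2$. The next lemma shows that (S3) costs few words.

\begin{lemma}\label{marker}
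Let $0<\delta\le1/2$, $k\ge k_*=|v^*|$, $g(k)\le\delta k$ and $g(k_*)\le\delta k_*$. At most $4k^2e^{8\beta(\delta)k}$ words of length $k$ have a variant that is a subword of a concatenation of variants of $v^*$.
\end{lemma}
\begin{proof}
Such a subword has length at most $2k$, so it meets at most $4k/k_*+2\le6k/k_*$ consecutive variants of $v^*$. It is determined by these, its length, and its starting place in the first of them. By lemma~\ref{ball} there are at most $4k^2e^{6\beta(\delta)k}$ possibilities. Each is within distance $\delta k$ of at most $e^{2\beta(\delta)k}$ words.
\end{proof}

\subsection{Scales and the key proposition}\label{scale-sec}
Fix an $h$-seed and a non-decreasing $\psi$. The construction depends on two non-decreasing sequences $(k_j)_{j\ge1}$, $(L_j)_{j\ge1}$ of positive integers with
\begin{equation}\label{par}
k_j\in K,\quad k_1=\min K,\quad k_j\le jk_1,\qquad L_j\le\sqrt j,\quad L_{2j}\le2L_j.
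\end{equation}
Starting from $n_1=1$, define
\[c_j=\lceil n_j/L_j\rceil,\qquad n_{j+1}=n_j+c_j,\qquad n_j^+=(L_j+4)c_j,\]
\[D_j=\lceil\exp(c_j/L_j^3)\rceil,\qquad q_j=D_j^{L_j+2},\qquad P_j=\prod_{i=1}^j4(1+k_1)iq_i.\]
Starting from $b_1=k_*$, let $s_j$ be the least multiple of $k_j$ with
\begin{equation}\label{spacer}s_j\ge\max\{jb_j,2e^{\psi(n_j)}\},\end{equation}
and let $b_{j+1}=(q_j+1)s_j+q_jb_j+jk_*$. The sequence $(s_j)$ is increasing. Put
\[\ell(n)=\min\{j\colon s_j\ge n\},\qquad\ell_j=\ell(3n_j).\]
The following computational lemma is proved in appendix~\ref{comp-sec}.

\begin{lemma}\label{comp}
\begin{itemize}
\item[(a)] $j\le n_j\le2^j$, and $n_j$ grows faster than any power of $j$. For large $j$, $n_j^+\le n_{j+10}$.
\item[(b)] For large $j$, $\log P_j\le25n_j/L_j^2$.
\item[(c)] $j!\le s_j\le b_{j+1}\le2k_*P_je^{\psi(n_j)}$.
\item[(d)] There is a non-decreasing $f\colon\mathbb N\to\mathbb N$ with $f(n)\to\infty$, depending only on the seed and $\psi$, such that $\ell(n)\ge f(n)$ for all $n$.
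\end{itemize}
\end{lemma}

By (a) and (c), $\ell(n)=o(\log n)$ and $\ell_j=o(j)$. For $n$ with $f(n)\ge2$ define
\[\rho(n)=\frac{2}{f(n)-1}+\frac{k_*+2k_1}{\sqrt n}+\sup_{j\ge f(n)-1}\frac{g(k_j)}{k_j},\]
\[H_n=(1-\rho(n))\inf_{j\ge f(n)-1}\frac{\log\#\mathcal Q_{k_j}}{k_j}-\beta(2\rho(n)).\]
Note that $f$ depends on neither sequence, and $\rho$ does not depend on $(L_j)$.

\begin{prop}\label{key}
Suppose \eqref{par} holds, $k_j=o(f(j))$, and
\begin{equation}\label{small}
L_j\ge\max\{10,300/h\}\quad\text{and}\quad\beta(2\rho(3n_j))\le L_j^{-5}\quad\text{for all large }j.
\end{equation}
Then there is a Borel probability measure $\nu$ on $\Sigma$ such that:
\begin{itemize}
\item[(a)] every Borel set of full measure has dimension at least $\kappa\liminf_nH_n$;
\item[(b)] $\nu(R_\psi^\varepsilon)=1$ whenever $\lim_jL_j\ge L(\varepsilon)$, where the finite constant $L(\varepsilon)$ depends only on $\varepsilon$.
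\end{itemize}
\end{prop}

We assume these hypotheses until the end of section~\ref{key-sec}. Put
\[t_j=3n_j\rho(3n_j),\qquad V_j=(3n_j+1)^2\exp\bigl(3n_j\beta(2\rho(3n_j))\bigr).\]
By lemma~\ref{ball}, given a word of length at most $3n_j$, at most $V_j$ words are within distance $2t_j$ of one of its subwords. Since $n_j\le L_jc_j$, lemma~\ref{comp}(a), (b) and \eqref{small} give, for large $j$,
\begin{equation}\label{bounds}
t_j\le\frac{c_j}{4},\qquad\log V_j\le\frac{4c_j}{L_j^4},\qquad\log(9n_j^2P_jV_j)\le\frac{30c_j}{L_j}\le\frac{hc_j}{8}.
\end{equation}

\subsection{Construction of frames}\label{frame-sec}
A {\it frame} is an interval of positions divided into subintervals called {\it slots}. Each slot has a {\it level}, and is either a {\it free slot} or a {\it marker slot}. Let $S_j$ consist of $s_j/k_j$ free slots of length $k_j$ and level $j$. Let $M_j$ consist of $j$ marker slots of length $k_*$ and level $j$. Let $B_1$ be one marker slot of length $k_*$ and level $0$, and let
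\[B_{j+1}=\underbrace{(S_jB_j)(S_jB_j)\cdots(S_jB_j)}_{q_j\text{ times}}\,S_jM_j.\]
Thus $B_j$ has length $b_j$. We index the $q_j$ copies of $B_j$ in $B_{j+1}$ bijectively by the maps
\[d\colon\mathbb Z/(L_j+2)\mathbb Z\to\{1,\ldots,D_j\}.\]

We work in $B_J$ for an integer $J$ that will tend to infinity. The thresholds implicit in ``large $n$'' and ``large $j$'' never depend on $J$. A slot of level $s$ lies in exactly one copy of $B_i$ if $s<i\le J$, and meets none if $i\le s$.

Given $n$ and an interval $I$ in $B_J$ of length at most $n$, call a slot {\it regular} for $(I,n)$ if it is free, lies in $I$, and has level at least $\ell(n)-1$.

\begin{lemma}\label{window}
Let $n$ be large, and let $I$ be an interval in $B_J$ of length at most $n$ that meets only slots of level at most $\sqrt n$. Then:
\begin{itemize}
\item[(a)] the slots that meet $I$ and are not regular have total length at most $\rho(n)n$;
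\item[(b)] the sum of $g(|p|)$ over all slots $p$ that meet $I$ is at most $\rho(n)n$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\ell=\ell(n)$. Slots of level less than $\ell-1$ lie in copies of $B_{\ell-1}$. These copies are separated by at least $s_{\ell-1}$ positions, and $s_{\ell-1}<n$. So $I$ meets at most $2n/s_{\ell-1}$ of them. By \eqref{spacer}, their total length is at most $2n/(\ell-1)\le2n/(f(n)-1)$.

A copy of $M_i$ with $i\ge\ell-1$ either ends $B_J$ or is followed by a copy of $S_{i+1}$, which has length at least $n$. So $I$ meets at most one such copy, and its length is at most $k_*\sqrt n$. Finally, at most two free slots meet $I$ without lying in it, and each has length at most $k_1\sqrt n$. Hence the first two terms of $\rho(n)$ already give (a). They also bound the contribution of these slots to (b), since $g(|p|)\le|p|$. The third term accounts for the regular slots.
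\end{proof}

We next specify which free slots are to receive the same word. Let $j$ satisfy $\ell_j+2\le j<J$. Cut each copy of $B_{\ell_j+1}$, from its left end, into {\it $j$-cells} of length $c_j$, the last possibly shorter. Color these cells $0,1,2,\ldots$ modulo $L_j+2$. A free slot is {\it $j$-sensitive} if its level is $\ell_j-1$ or $\ell_j$. Its {\it $j$-color} $\gamma$ is then the color of the $j$-cell containing its first position. Its {\it $j$-tag} is $d(\gamma)$, where $d$ is the index of the copy of $B_j$ containing it.

The {\it label} of a free slot of level $s$ consists of $s$, the place of the slot in its copy of $B_{\min\{s+2,J\}}$, and its $j$-tags for all $j$ for which it is $j$-sensitive. Labels have two properties:
\begin{itemize}
\item[(L1)] distinct free slots of level at least $\ell-1$ in the same copy of $B_{\ell+1}$ have distinct labels;
\item[(L2)] if two slots have the same label and one is $j$-sensitive, then so is the other, and they have the same $j$-color and $j$-tag.
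\end{itemize}
Both hold because the label of a slot of level $\ell-1$ or $\ell$ determines its place in its copy of $B_{\ell+1}$.

\subsection{Construction of random points}
For each label of level $s$, choose a word uniformly from $\mathcal Q_{k_s}$, independently for different labels. Write it in every slot with that label, and write $v^*$ in every marker slot. This gives a random word $Y$. For each possible value of $Y$, use (S2) to fix a variant of the word in each slot, so that the concatenation $X$ of these variants lies in $\mathcal L(\Sigma)$. The {\it image} of a union of consecutive slots is the corresponding part of $X$.

Independently of $Y$, choose a slot $o$ uniformly among the slots of level $0$. Let $B_j(o)$ be the copy of $B_j$ containing $o$, and let $d_j$ be its index. Then $d_1,\ldots,d_{J-1}$ are independent and uniformly distributed. Number the positions of $B_J$ and $Y$ so that $o$ starts at $1$, and those of $X$ so that the image of $o$ starts at $1$. For each pair $(Y,o)$ fix $x\in\Sigma$ that agrees with $X$ wherever both are defined. Let $\nu_J$ be the distribution of $x$, and let $\nu$ be a weak* accumulation point of $(\nu_J)$.

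\begin{lemma}\label{mass}
Let $n$ be large and $J>\ell(n)$. Let $I\ni1$ be an interval of length at most $n$, contained in $\mathbb N$ if $\Sigma$ is one-sided. Then $I\subset B_{\ell(n)+1}(o)$, lemma~\ref{window} applies to $I$, and
\begin{equation}\label{close}\ed(x_I,Y_I)\le2\rho(n)n.\end{equation}
If $I$ has length $n$, then $\nu_J\{x\colon x_I=w\}\le e^{-H_nn}$ for every word $w$.
\end{lemma}
\begin{proof}
On each side of $B_{\ell(n)}(o)$ lies a copy of $S_{\ell(n)}$, of length at least $n$. Hence $I\subset B_{\ell(n)+1}(o)$, and $I$ meets only slots of level at most $\ell(n)\le\sqrt n$.

Write $I\cap\mathbb N=[1,r]$, and let $G$ be the sum of $g(|p|)$ over the slots meeting $[1,r]$. Then $Y_{[1,r]}$ is within distance $G$ of some $x_{[1,r']}$, and $|r-r'|\le G$. So it is within distance $2G$ of $x_{[1,r]}$. The same argument applies to $I\setminus\mathbb N$, and lemma~\ref{window}(b) gives \eqref{close}.

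Now let $I$ have length $n$, and condition on $o$. By \eqref{close} and lemma~\ref{ball}, the event $x_I=w$ leaves at most $e^{\beta(2\rho(n))n}$ values for $Y_I$. The regular slots have total length at least $(1-\rho(n))n$ and levels at least $f(n)-1$. By (L1) they carry independent uniform words. Multiplying the resulting bound for each value by the number of values gives $e^{-H_nn}$.
\end{proof}

\subsection{Estimates of return times}
In this subsection $j$ is large and $J\ge j+2$. In particular $\ell_j+2\le j$, and $n_j^+\le(1.4+o(1))n_j$ because $L_j\ge10$. The frame $B_{j+1}(o)$ is followed by a copy of $S_{j+1}$, whose image has length at least $s_{j+1}/2\ge3n_j/2\ge n_j^+$. Consequently, any interval of length at most $n_j^+$ that starts in the image of $B_{j+1}(o)$ lies in the image of $B_{j+1}(o)S_{j+1}$.

\begin{lemma}\label{upper}
The probability that $\tau_{n_j}(x)>2b_{j+1}$ is at most $\exp(-c_j/(2L_j^3))$.
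\end{lemma}
\begin{proof}
Condition on the words in all slots, and on all $d_i$ with $i\ne j$. This fixes the place of $o$ in $B_j(o)$. The interval $[1,n_j]$ lies in $B_{\ell_j+1}(o)$ and meets at most $L_j+1$ of its $j$-cells. So it misses some color $\gamma$, which we choose independently of $d_j$. Condition further on all values of $d_j$ other than $d_j(\gamma)$. There remain $D_j$ equally likely choices of $o$, all in the same copy of $B_{j+1}$.

We claim that $Y_{[1,n_j]}$ is the same word for all these choices. Consider two choices, and two corresponding free slots that meet, and hence start in, $[1,n_j]$. They occupy the same place in their copies of $B_j$. Their common level $s$ satisfies $s+2\le\ell_j+2\le j$, so they occupy the same place in their copies of $B_{s+2}$. Suppose they are $i$-sensitive. Then they have the same $i$-color. If $i<j$, their copies of $B_i$ have the same index. If $i>j$, these copies coincide. If $i=j$, the indices differ only at $\gamma$, which is not their $j$-color. So the labels agree, and the claim follows.

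By \eqref{close} with $n=3n_j$, the word $x_{[1,n_j]}$ takes at most $V_j$ values over the $D_j$ choices. These words are read at distinct places of one and the same word $X$, starting in the image of $B_{j+1}(o)$. This image has length at most $2b_{j+1}$. Hence, among the choices giving the same value, all but the rightmost satisfy $\tau_{n_j}(x)\le2b_{j+1}$. The probability in question is therefore at most $V_j/D_j$, and \eqref{bounds} completes the proof.
\end{proof}

Let $A_j$ be the event that $x_{[1,n_j^+]}$ has an occurrence in $X$ which starts in the image of $B_{j+1}(o)$, to the right of the image of $B_j(o)$.

\begin{lemma}\label{lower}
The probability of $A_j$ is at most $e^{-hc_j/8}$.
\end{lemma}
\begin{proof}
Condition on $o$. We first confine the occurrence to a few places, and then estimate the probability for each place.
\medskip

\noindent{\bf Step 1: location of the occurrence.}
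Suppose $A_j$ holds, and let $I$ be the union of the slots whose images meet the occurrence. Then
\begin{equation}\label{where}
I\subset B_{j+1}(o)S_{j+1},\qquad I\cap B_j(o)=\emptyset,\qquad |I|\le3n_j,
\end{equation}
where the last bound follows from $|I|\le2n_j^++2\max\{k_*,k_{j+1}\}$.

By \eqref{spacer}, $b_{\ell_j-1}<3n_j/(\ell_j-1)\le n_j/2$. Thus $x_{[1,n_j]}$ contains the image of the copy of $M_{\ell_j-2}$ that ends $B_{\ell_j-1}(o)$. This image is a concatenation of variants of $v^*$, of length at least
\[\ell_j-2\ge f(j+1)-2>4k_{j+1}.\]
If all slots of $I$ were free, their images would have length at most $2k_{j+1}$, and this concatenation would contain one of them. That contradicts (S3). So $I$ contains a marker slot, which must lie in $B_{j+1}(o)$. By induction, $B_{j+1}$ has at most $P_j$ marker slots. Hence $I$ belongs to a family of at most $9n_j^2P_j$ unions of consecutive slots satisfying \eqref{where}, and this family depends only on $o$.
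\medskip

\noindent{\bf Step 2: probability for one location.}
Fix $I$ in this family. Lemma~\ref{window} applies to it with $n=3n_j$, since $j+1\le\sqrt{3n_j}$. Let $W=[1,(L_j+3)c_j]$. By lemma~\ref{window}(b), $Y_W$ is within distance $t_j$ of some $x_{[1,r]}$, and $r\le|W|+t_j\le n_j^+$. So if $x_{[1,n_j^+]}$ occurs in the image of $I$, then
\begin{equation}\label{match}
Y_W\text{ is within distance $2t_j$ of a subword of }Y_I.
\end{equation}
Given $Y_I$, this leaves at most $V_j$ values for $Y_W$.

Since $|I|\le3n_j\le s_j$, the interval $I$ meets at most one copy of $B_j$. If it does, then by \eqref{where} the index $d'$ of this copy differs from $d_j$, and we choose $\gamma$ with $d'(\gamma)\ne d_j(\gamma)$. Otherwise let $\gamma$ be arbitrary. The interval $W$ lies in $B_{\ell_j+1}(o)$ and contains a $j$-cell of color $\gamma$ and length $c_j$. Consider the slots that are regular for $(W,3n_j)$ and start in this cell. Their total length is at least $c_j-t_j-k_j\ge c_j/2$. They are $j$-sensitive, with $j$-color $\gamma$ and $j$-tag $d_j(\gamma)$.

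Their labels are distinct by (L1). By (L2), none of these labels occurs in $I$, because a $j$-sensitive slot of $j$-color $\gamma$ in $I$ has $j$-tag $d'(\gamma)$. Therefore, by (S1), any value of $Y_W$ has conditional probability at most $e^{-hc_j/4}$ given $Y_I$. So \eqref{match} has probability at most $V_je^{-hc_j/4}$. Summing over $I$ and using \eqref{bounds} proves the lemma.
\end{proof}

\subsection{Proof of proposition~\ref{key}}\label{key-sec}
Cylinders are open and closed, so the last bound in lemma~\ref{mass} holds for $\nu$. Closed balls of radius $e^{-r-1}$ are cylinders over $[1,r]$ in the one-sided case, and over $[-r,r]$ in the two-sided case. The mass distribution principle gives (a).

By (S1) and \eqref{small}, $H_{3n_j}\ge h/5$ for large $j$. So each value of the sequence $(x_i)_{i\ge1}$ has $\nu$-measure zero. If the non-decreasing sequence $(\tau_n(x))$ is bounded, then $(x_i)_{i\ge1}$ is periodic. Hence
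\begin{equation}\label{unbounded}\tau_n(x)\to\infty\quad\nu\text{-a.e.}\end{equation}

Let $j_0$ be large, $j\ge j_0$ and $J\ge j+2$. Suppose the random point $x$ satisfies
\begin{equation}\label{early}2b_{j_0}\le\tau_{n_{j+10}}(x)<e^{\psi(n_j)}.\end{equation}
Then position $\tau_{n_{j+10}}(x)+1$ of $X$ lies to the right of the image of $B_{j_0}(o)$. It lies in the image of $B_{j+1}(o)$, because that frame contains a copy of $S_j$ to the right of $o$, and $s_j/2\ge e^{\psi(n_j)}$. Since $n_i^+\le n_{j+10}$ for $j_0\le i\le j$, one of $A_{j_0},\ldots,A_j$ holds.

For $j_1\ge j_0$, consider the set of $x\in\Sigma$ for which \eqref{early} or $\tau_{n_j}(x)>2b_{j+1}$ holds for some $j\in[j_0,j_1]$. By lemmas~\ref{upper} and \ref{lower}, for $J\ge j_1+2$ its $\nu_J$-measure is at most
\[\sum_{j\ge j_0}\left(e^{-c_j/(2L_j^3)}+e^{-hc_j/8}\right).\]
The set is open and closed, so the same bound holds for $\nu$. The series converges by lemma~\ref{comp}(a). Let $j_1\to\infty$ and then $j_0\to\infty$, and use \eqref{unbounded}. For $\nu$-a.e.\ $x$ and all large $j$ we obtain
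\[\tau_{n_{j+10}}(x)\ge e^{\psi(n_j)}\quad\text{and}\quad\tau_{n_j}(x)\le2b_{j+1}.\]
By lemma~\ref{comp}(b), (c), it follows that for large $j$ and $n_{j-1}\le n\le n_j$,
\[\psi(n_{j-11})\le\log\tau_n(x)\le\psi(n_j)+26n_j/L_j^2.\]
As $n_{j+1}/n_j\to1+1/\lim_iL_i$, this proves (b).\qed

\subsection{Proof of theorem~\ref{main}}\label{end-sec}
We may assume $h=h(\mathcal G)>0$. Let $g$ be given by (E)-specification, and take $\delta\in(0,1/2]$ with $8\beta(\delta)<h/2$. Choose $v^*\in\mathcal G$ so long that $g(k)\le\delta k$ for all $k\ge|v^*|$. For such $k$, obtain $\mathcal Q_k$ from $\mathcal G_k$ by removing the words counted in lemma~\ref{marker}. There is an infinite set $K$ along which $k^{-1}\log\#\mathcal Q_k$ is at least $h/2$ and tends to $h$. These data form an $h$-seed.

The seed and $\psi$ determine $f$. Choose $k_j\to\infty$ as in \eqref{par}, so slowly that $k_j=o(f(j))$. This determines $\rho$, and we have $\rho(n)\to0$ and $H_n\to h$. Next choose $L_j\to\infty$ as in \eqref{par}, so slowly that
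\[L_j^5\sup_{n\ge j}\beta(2\rho(n))\le1\quad\text{for all large }j.\]
It suffices to start from $L_1=1$ and add $1$ at sufficiently sparse times. Since $n_j\ge j$, \eqref{small} holds. Proposition~\ref{key} gives $\nu(R_\psi)=1$ and $\dimH R_\psi\ge\kappa h$.

If $\liminf_{t\to\infty}\psi(t)/t=a$ and $\limsup_{t\to\infty}\psi(t)/t=b$, then the monotonicity of $\psi$ gives $R_\psi\subset R(a,b)$. To find such a function, put $\psi_c(t)=ct+\sqrt t$ for $c<\infty$ and $\psi_\infty(t)=t^2$. Choose integers $0=u_1<u_2<\cdots$ with $\psi_a(u_{i+1}-1)\ge\psi_b(u_i)$, and let
\[\psi(t)=\max\{\psi_a(t),\psi_b(u_i)\}\quad\text{for }u_i\le t<u_{i+1}.\]
Then $\psi$ is non-decreasing and $\psi_a\le\psi\le\max\{\psi_a,\psi_b\}$. Also $\psi(u_i)\ge\psi_b(u_i)$ and $\psi(u_{i+1}-1)=\psi_a(u_{i+1}-1)$. So $\psi$ has the required lower and upper limits.\qed

\section{Dimension of recurrence sets under the approximate product property}
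Section~\ref{pos-sec} derives theorem~\ref{app}(a) from proposition~\ref{key}. The remaining subsections construct the example in theorem~\ref{app}(b), and are independent of section~2 and its notation.

\subsection{Proof of theorem~\ref{app}(a)}\label{pos-sec}
We may assume $h=\htop(\Sigma)>0$. Fix an integer $L\ge\max\{10,300/h,L(\varepsilon)\}$. Let $\delta\in(0,1/2]$ be so small that $8\beta(\delta)<h/2$ and $\beta(3\delta)\le L^{-5}$. Put $g(k)=\delta k$, take a large $k$ and any $v^*\in\mathcal L_k(\Sigma)$, and let $K=\{k\}$. Obtain $\mathcal Q_k$ from $\mathcal L_k(\Sigma)$ by removing the words counted in lemma~\ref{marker}. Since $\#\mathcal L_k(\Sigma)\ge e^{hk}$, we have $\#\mathcal Q_k\ge e^{(h-\delta)k}$. The approximate product property, applied with $\delta/2$, gives (S2). So we have an $h$-seed.

Take $k_j=k$ and $L_j=\min\{L,\lfloor\sqrt j\rfloor\}$. Then $\rho(n)\to\delta$, and all hypotheses of proposition~\ref{key} hold. Hence
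\[\dimH R_\psi^\varepsilon\ge\kappa\bigl((1-\delta)(h-\delta)-\beta(2\delta)\bigr).\]
Letting $\delta\to0$ completes the proof.\qed

\subsection{A set that orbits rarely visit}
We work in the one-sided full shift $\Sigma_4$ on $\{0,1,2,3\}$. Let $C(w)$ be the Kolmogorov complexity of a word $w$, multiplied by $\log2$, and put $\underline c(x)=\liminf_nC(x_{[1,n]})/n$. Then $\underline c\circ\sigma=\underline c$. At most $2e^t$ words have $C(w)\le t$, so a covering by cylinders gives
\begin{equation}\label{dimC}\dimH\{x\colon\underline c(x)\le b\}\le b.\end{equation}
Brudno's theorem \cite{Br} states that $\limsup_nC(x_{[1,n]})/n=h_\mu(\sigma)$ almost everywhere for every ergodic $\mu$. By \eqref{OW} and ergodic decomposition, the set
\[E=\{x\in\Sigma_4\colon\overline r(x)<\underline c(x)\}\]
is null for every invariant measure. Since $\tau_{n-1}(\sigma x)\le\tau_n(x)$, the functions $\underline r$ and $\overline r$ do not increase along orbits, and so $\sigma E\subset E$. Moreover, $E$ is the union, over rationals $p<q$ and $N\in\mathbb N$, of the compact sets
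\[\{x\colon\tau_n(x)\le e^{pn}\text{ and }C(x_{[1,n]})\ge qn\text{ for all }n\ge N\}.\]
Write $E=\bigcup_kE_k$ with compact $E_1\subset E_2\subset\cdots$. The next lemma is a standard compactness argument.

\begin{lemma}\label{rare}
Let $F\subset E$ be compact and $\eta>0$. There is an open and closed set $U\supset F$ such that $\#\{0\le i<n\colon\sigma^ix\in U\}\le\eta n$ for all large $n$, uniformly in $x\in\Sigma_4$.
\end{lemma}
\begin{proof}
Let $U^r$ be the union of the $r$-cylinders that meet $F$. On the compact space of invariant measures, the continuous functions $\mu\mapsto\mu(U^r)$ decrease to $0$. By Dini's theorem, some $U=U^r$ has $\mu(U)<\eta$ for all invariant $\mu$. If the conclusion failed for $U$, a limit of empirical measures would have $\mu(U)\ge\eta$.
\end{proof}

\subsection{Construction of the subshift}
Beck \cite{Be} proved that for every $\theta<2$ there is an infinite binary sequence in which, for all large $n$, identical blocks of length $n$ are at distance greater than $\theta^n$. A minimal subset of its orbit closure gives a subshift $\Xi\subset\{2,3\}^{\mathbb N}$ with
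\begin{equation}\label{beck}\tau_n(y)\ge(3/2)^n\quad\text{for all large $n$ and all }y\in\Xi.\end{equation}

We define compact sets $\Lambda_k\subset\Sigma_4$ and integers $p_k,N_k$ inductively. Let $\Lambda_0=\{0^\infty,1^\infty\}$ and $p_0=N_0=1$. For $k\ge1$, take a multiple $m_k$ of $p_{k-1}$ with $m_k\ge2kN_{k-1}$, and put $p_k=(k+2)m_k$. The {\it separators of level $k$} are the words
\[\pi_k(y)=0^{m_k}1^{m_k-1}y,\qquad y\in\{2,3\}.\]
Let $\mathcal W_k$ be the set of prefixes of length $km_k$ of points in $\Lambda_0\cup\cdots\cup\Lambda_{k-1}$. Let $U_k$ be given by lemma~\ref{rare} for $F=\bigcup_{i=0}^{2p_k}\sigma^iE_k$ and $\eta=1/(kp_k)$. Choose $N_k>2p_k$ so that membership in $U_k$ depends only on the first $N_k-2p_k$ symbols. Let $\Lambda_k$ be the set of points
\[x=w^1\pi_k(y_1)w^2\pi_k(y_2)\cdots,\qquad w^i\in\mathcal W_k,\quad y\in\Xi,\]
such that for all $i\ge1$,
\begin{equation}\label{erase}\sigma^{ip_k}x\in U_k\ \Longrightarrow\ w^i=0^{km_k}.\end{equation}
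This set is non-empty and compact, and $\sigma^{p_k}\Lambda_k=\Lambda_k$. So $\widetilde\Lambda_k=\bigcup_{i=0}^{p_k-1}\sigma^i\Lambda_k$ is a subshift. Define
\[\Sigma=\overline{\bigcup_{k\ge0}\widetilde\Lambda_k}.\]

By induction, each point of $\Lambda_k$, $k\ge1$, is a concatenation of separators of level at most $k$ and of constant words in $0$ or $1$, with each constant word followed by a separator. Call the symbols $2$ and $3$ {\it signs}. They occur exactly at the ends of separators, and the run of $1$'s before a sign determines the level. A word of $\Sigma$ without signs consists of at most three constant runs.

\begin{lemma}\label{has-app}
The subshift $\Sigma$ has the approximate product property.
\end{lemma}
\begin{proof}
Let $\delta>0$ and fix $k>3/\delta$. By a {\it block} of a sequence we mean the word in positions $(i-1)p_k+1,\ldots,ip_k$ for some $i\ge1$. Every block of a point of any $\Lambda_{k'}$ begins with a word of $\mathcal W_k$. For $k'\le k$ this follows from the definitions, as $p_{k'}$ divides $p_k$. For $k'>k$ we use induction, noting that $p_k$ divides $m_{k'}$. Such a block either is a block of a point of some $\Lambda_{k''}$ with $k''<k'$, or lies in a separator of level $k'$ and is constant except possibly for its last symbol.

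Let $v^1,v^2,\ldots\in\mathcal L_n(\Sigma)$. Each $v^i$ occurs in a point of some $\Lambda_{k'}$. Take the blocks meeting that occurrence, and concatenate them in the order of $i$. This gives a sequence $z$ all of whose blocks begin with words of $\mathcal W_k$, and integers $t_i$ with $z_{[t_i+1,t_i+n]}=v^i$ and $n\le t_{i+1}-t_i\le n+2p_k$.

Fix $y\in\Xi$. For $r\in\mathbb N$, define a point of $\Lambda_k$ by setting $w^i=0^{km_k}$ for $i>r$, and then choosing $w^r,\ldots,w^1$ in this order. If the sequence already written after the $i$-th block lies in $U_k$, let $w^i=0^{km_k}$. Otherwise let $w^i$ be the first $km_k$ symbols of the $i$-th block of $z$. Let $x\in\Lambda_k$ be an accumulation point as $r\to\infty$. As $U_k$ is open and closed, $x$ obeys the same rule for every $i$.

In an interval of length $n$, separators of level $k$ account for at most $2m_k(n/p_k+2)$ differences between $x$ and $z$. For large $n$, at most $(n+p_k)/(kp_k)$ of the blocks meeting this interval have $\sigma^{ip_k}x\in U_k$. So there are at most $3n/k+4m_k+p_k$ differences in all. For large $n$ this is at most $\delta n$, and also $2p_k\le\delta n$. The point $\sigma^{t_1}x$ is as required.
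\end{proof}

\begin{lemma}\label{slow}
If $k\ge1$ and $x\in\widetilde\Lambda_k$, then $\underline r(x)\ge p_k^{-1}\log(3/2)$.
\end{lemma}
\begin{proof}
In a point of $\Lambda_k$, the signs preceded by $1^{m_k-1}$ are exactly those at multiples of $p_k$. For $n\ge2p_k$, the word $x_{[1,n]}$ contains such a pattern. Any return time of this word is therefore of the form $ip_k$. Then $i$ is a return time of $y_1\cdots y_{\lfloor n/p_k\rfloor}$ in the corresponding $y\in\Xi$, and \eqref{beck} applies.
\end{proof}

\subsection{Proof of theorem~\ref{app}(b)}
By \eqref{OW} and lemma~\ref{slow}, any ergodic measure on $\widetilde\Lambda_1$ has positive entropy. So $\htop(\Sigma)>0$. We will show that
\begin{equation}\label{goal}\underline r(x)>0\quad\text{for all }x\in\Sigma\cap E.\end{equation}
This implies $\underline c\le\overline r=b$ on $R(0,b)$, so that \eqref{dimC} and lemma~\ref{has-app} prove the theorem.

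Let $x\in\Sigma\cap E$. Since $\underline c(x)>0$, the point $x$ is not eventually constant, and so it contains infinitely many signs. In proving \eqref{goal} we may replace $x$ by a forward iterate. We take one that starts immediately after a sign. Then every prefix of $x$ occurs in a point of some $\Lambda_{k'}$ immediately after a separator. Hence each sign of $x$ ends a complete separator in $x$.

Suppose a prefix $u$ of $x$ contains a separator of level $k$ and meets none of higher level. We claim that $u\in\mathcal L(\widetilde\Lambda_k)$. Extend $u$ to a prefix ending with a sign, and take an occurrence of it as above. The separators meeting this occurrence are precisely those seen in $x$. If $k'>k$, then $u$ meets no separator of level $k'$. So it lies in a word of $\mathcal W_{k'}$, and thus in a point of $\Lambda_{k''}$ with $k\le k''<k'$, where it again meets no separator of level above $k$. Repeating this proves the claim.

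If the levels of the separators in $x$ have a maximum $k$, then the claim gives $x\in\widetilde\Lambda_k$, and lemma~\ref{slow} gives \eqref{goal}. Suppose the levels are unbounded. Then for infinitely many $k$, a separator of level $k$ appears before any of higher level. For such $k$, let $u^k$ be the prefix of $x$ preceding the first separator of level greater than $k$. If $|u^k|<N_k$, then $x_i=0$ for $N_k\le i\le m_{k+1}$, and so
\[C(x_{[1,m_{k+1}]})=O(N_k+\log m_{k+1})=o(m_{k+1}).\]
Since $\underline c(x)>0$, this happens for only finitely many $k$.

By the claim, there are therefore arbitrarily large $k$ such that $x\in E_k$ and $x_{[1,N_k]}$ is a prefix of $\sigma^sz$ for some $z\in\Lambda_k$ and $0\le s<p_k$. For $i=1,2$, the point $\sigma^{ip_k}z$ shares its first $N_k-2p_k$ symbols with $\sigma^{ip_k-s}x\in U_k$, and so lies in $U_k$. By \eqref{erase}, $z$ begins with $0^{km_k}\pi_k(y_1)0^{km_k}\pi_k(y_2)$. Thus $x_{[1,p_k]}$ contains only one sign. This is impossible for large $k$, and \eqref{goal} follows.\qed

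\appendix
\section{}

\subsection{Proof of lemma~\ref{comp}}\label{comp-sec}
The bounds $j\le n_j\le2^j$ follow from $1\le c_j\le n_j$. Since $L_i\le\sqrt j$ for $i\le j$,
\begin{equation}\label{growth}n_j\ge(1+j^{-1/2})^{j-i}n_i\quad\text{for }i\le j.\end{equation}
Taking $i=1$ gives superpolynomial growth. In particular $L_j\le c_j$ for large $j$, so $n_j^+\le n_j+L_j+4c_j\le n_j+5c_j$. For $j\le i\le2j$ we have $2c_i\ge n_j/L_j$, and hence $2c_i\ge c_j$. Thus $n_{j+10}\ge n_j+5c_j$ for $j\ge10$, which proves (a).

We have $\log q_i\le3L_i(c_i/L_i^3+1)$, and so
\begin{equation}\label{logP}\log P_j\le3\sum_{i=1}^j\frac{c_i}{L_i^2}+3j^2+j\log(4(1+k_1)j).\end{equation}
By \eqref{growth}, the terms of the sum with $i<j/2$ add up to at most $n_{\lceil j/2\rceil}=o(n_j/j)$. For the other terms $L_i\ge L_j/2$, so they add up to at most $4n_{j+1}/L_j^2\le8n_j/L_j^2$. Since $L_j^2\le j$, (b) follows from (a).

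The inequalities $s_j\ge jb_j$ and $b_{j+1}\ge s_j$ give $s_j\ge j!$. Since $jk_*\le jb_j\le s_j$ and $k_j\le jk_1$,
\[b_{j+1}\le4q_js_j\le4(1+k_1)q_j\max\{jb_j,2e^{\psi(n_j)}\}.\]
Induction and the monotonicity of $\psi$ give (c).

Finally, the sum in \eqref{logP} is at most $2^{j+1}$, and $\psi(n_j)\le\psi(2^j)$. By (c), $s_j\le F(j)$ for a function $F$ that depends only on $\psi$, $k_*$ and $\min K$. Then $f(n)=\min\{j\colon F(j)\ge n\}$ satisfies (d).\qed

\subsection{Proof of proposition~\ref{toeplitz}}
We construct a Toeplitz sequence. Let $W_0$ be the empty word. Given $W_k$, put $p_k=|W_k|+1$. Choose $t\ge2$ so large that $n_k=(2t+2)p_k$ satisfies $k\omega(n_k)\le n_k/(5p_k)$. Let $y_1\cdots y_r$, $r=2^t+t-1$, be a de Bruijn word over $\{2,3\}$, in which each word of length $t$ occurs exactly once. Put
\[W_{k+1}=W_k\,0\,W_k\,y_1\,W_k\,y_2\cdots W_k\,y_r\,W_k\,0\,W_k,\]
so that $p_{k+1}=(r+3)p_k$. Let $z$ be the one-sided sequence with all $W_k$ as prefixes, and let $T$ be its orbit closure.

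For each $k$ we have $z=W_ka_1W_ka_2\cdots$, where $(a_i)$ is a concatenation of words of the form $0y_1\cdots y_r0a$, with $a$ a varying symbol. Any $2t+2$ consecutive symbols of $(a_i)$ include a word of length $t$ over $\{2,3\}$. Such a word occurs in $(a_i)$ in only one residue class modulo $r+3$. By induction on $k$, it follows that $W_k$ occurs in $z$ in only one residue class modulo $p_k$. Consequently, any word of length $n_k$ occurs in $z$ in at most one residue class modulo $p_{k+1}$. So every $x\in T$ satisfies
\[\log\tau_{n_k}(x)\ge\log p_{k+1}\ge t\log2\ge n_k/(5p_k)\ge k\omega(n_k).\]
The same holds in $\Sigma=T\times\{0,1\}^{\mathbb N}$. This subshift has positive entropy, and it has no periodic points since $p_k\to\infty$.

It remains to check (E)-specification. Given $v^1,v^2,\ldots\in\mathcal L(\Sigma)$, we edit them in turn so that the first component of the concatenation is a prefix of $z$. Consider $v^i$ and any $k$. By inserting fewer than $p_k$ symbols in front of $v^i$, we bring it to a position congruent modulo $p_k$ to that of an occurrence of its first component in $z$. After that, at most $|v^i|/p_k+1$ substitutions suffice. Hence we may take $g(n)=\min_k(p_k+n/p_k+1)$, which is $o(n)$.\qed

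\begin{thebibliography}{99}

\bibitem{BL} J.-C. Ban and B. Li, {\it The multifractal spectra for the recurrence rates of beta-transformations}, J. Math. Anal. Appl. {\bf 420} (2014).

\bibitem{Be} J. Beck, {\it An application of Lov\'asz local lemma: there exists an infinite 01-sequence containing no near identical intervals}, Finite and infinite sets (Eger, 1981), Colloq. Math. Soc. J\'anos Bolyai {\bf 37} (1984).

\bibitem{Br} A. A. Brudno, {\it Entropy and the complexity of the trajectories of a dynamical system}, Trans. Moscow Math. Soc. (1983), no.~2.

\bibitem{CT} V. Climenhaga and D. J. Thompson, {\it Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors}, Israel J. Math. {\bf 192} (2012).

\bibitem{CTY} V. Climenhaga, D. J. Thompson and K. Yamamoto, {\it Large deviations for systems with non-uniform structure}, Trans. Amer. Math. Soc. {\bf 369} (2017).

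\bibitem{FW} D.-J. Feng and J. Wu, {\it The Hausdorff dimension of recurrent sets in symbolic spaces}, Nonlinearity {\bf 14} (2001).

\bibitem{HLT} X. Hou, W. Lin and X. Tian, {\it Bohr chaoticity, semi-horseshoes and full-entropy abundance}, arXiv:2604.05713.

\bibitem{KL} D. H. Kim and B. Li, {\it Zero-one law of Hausdorff dimensions of the recurrent sets}, Discrete Contin. Dyn. Syst. {\bf 36} (2016).

\bibitem{KLO} D. Kwietniak, M. {\L}\c{a}cka and P. Oprocha, {\it A panorama of specification-like properties and their consequences}, Contemp. Math. {\bf 669} (2016).

\bibitem{LS} K.-S. Lau and L. Shu, {\it The spectrum of Poincar\'e recurrence}, Ergodic Theory Dynam. Systems {\bf 28} (2008).

\bibitem{Ol} L. Olsen, {\it First return times: multifractal spectra and divergence points}, Discrete Contin. Dyn. Syst. {\bf 10} (2004).

\bibitem{OW} D. S. Ornstein and B. Weiss, {\it Entropy and data compression schemes}, IEEE Trans. Inform. Theory {\bf 39} (1993).

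\bibitem{PS05} C.-E. Pfister and W. G. Sullivan, {\it Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts}, Nonlinearity {\bf 18} (2005).

\bibitem{PS07} C.-E. Pfister and W. G. Sullivan, {\it On the topological entropy of saturated sets}, Ergodic Theory Dynam. Systems {\bf 27} (2007).

\bibitem{SW} B. Saussol and J. Wu, {\it Recurrence spectrum in smooth dynamical systems}, Nonlinearity {\bf 16} (2003).

\bibitem{Ta} H. Takahasi, {\it The recurrence spectrum for dynamical systems beyond specification}, arXiv:2509.01485.

\bibitem{Th} D. J. Thompson, {\it Irregular sets, the $\beta$-transformation and the almost specification property}, Trans. Amer. Math. Soc. {\bf 364} (2012).

\bibitem{WZ} A. D. Wyner and J. Ziv, {\it Some asymptotic properties of the entropy of a stationary ergodic data source with applications to data compression}, IEEE Trans. Inform. Theory {\bf 35} (1989).

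\bibitem{ZC} C. Zhao and E. Chen, {\it Quantitative recurrence properties for systems with non-uniform structure}, arXiv:1605.07283.

\end{thebibliography}

\end{document}
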